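\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\prob}{\mathbf P}
\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title[Detecting and hiding a trail]
{Detecting and hiding the trail of a random walker: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random path in $\Z^d$ resamples an i.i.d.\ scenery along its range, using a different law. Berger and Peres proved that the change can always be detected for simple random walk, for biased walks in dimension at most three, and for arbitrary paths in the plane. They also proved that it can be hidden by biased walks in dimension at least four, and by suitable paths in dimension three. We give a short, self-contained proof of all these statements. The main step is a geometric series bound for the intersection of two independent random sets, which replaces both of the intersection theorems quoted in the original proof.
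\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a finite set $\Omega$ and two distinct probability measures $\mu,\nu$ on it, both of full support. By a {\bf path} we mean a nearest-neighbor sequence $\XX=(\XX_0,\XX_1,\ldots)$ in $\Z^d$ with $\XX_0=0$ whose range $[\XX]$ is infinite. Given a law $\Psi$ on paths, consider the following laws on sceneries $\omega\in\Omega^{\Z^d}$:
\[
P=\mu^{\Z^d},\qquad
Q_\XX=\nu^{[\XX]}\times\mu^{\Z^d\setminus[\XX]},\qquad
Q=\int Q_\XX\,d\Psi(\XX).
\]
Thus $P$ describes the untouched scenery, and $Q$ describes the scenery after an unseen walker has resampled it. {\it Does the scenery reveal that the walker was there?} It does so with certainty when $P$ and $Q$ are singular. When they are mutually absolutely continuous, they are called {\bf indistinguishable}.

\subsection{The Euclidean lattice}
Our purpose is to give a simpler proof of the main theorem of Berger and Peres \cite[Theorem 1.2]{BP}.

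\begin{theorem}[Berger and Peres]\label{thm:main}\leavevmode
\begin{enumerate}
\item\label{item:srw}
For simple random walk, $P$ and $Q$ are singular in every dimension and for every $\mu\ne\nu$.
\item\label{item:drift}
Suppose that the steps of $\XX$ are i.i.d.\ with nonzero mean, and that each of the $d$ axes is used with positive probability. When $d\le3$, the laws $P$ and $Q$ are singular for every $\mu\ne\nu$. When $d\ge4$, they are indistinguishable for every $\mu$ and every $\nu$ close enough to $\mu$.
\item\label{item:three}
When $d\ge3$, there is a law $\Psi$ for which $P$ and $Q$ are indistinguishable for every $\mu$ and every $\nu$ close enough to $\mu$.
\item\label{item:two}
When $d=2$, the laws $P$ and $Q$ are singular for every $\Psi$ and every $\mu\ne\nu$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.}
We have spelled out two conventions that are implicit in \cite{BP} and cannot be dropped. The range must be infinite, since otherwise $Q_\XX$ is equivalent to $P$. Also, a walk that uses only $d'$ of the axes is a walk on $\Z^{d'}$, and Part \ref{item:drift} applies to it with $d'$ in place of $d$.

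\subsection{Intersections of random sets}
Both cases of indistinguishability will come from the next proposition. Write $h(x)$ for the first coordinate of $x\in\Z^d$, and call it the {\bf level} of $x$.

\begin{proposition}\label{prop:inter}
Let $R=\bigcup_{j\ge0}W_j$, where the $W_j$ are random finite subsets of $\Z^d$, not necessarily disjoint. Assume the following.
\begin{enumerate}
\item[(a)] The random functions $N_0,N_1,\ldots$ on $\Z$ given by
\[
N_j(a)=\bigl|\{x\in W_j:h(x)=j+a\}\bigr|
\]
are i.i.d., and $\E e^{\lambda|W_0|}<\infty$ for some $\lambda>0$.
\item[(b)] There is a summable $\phi:\Z\to[0,\infty)$ such that, for all $k\ge1$ and all $x_1,\ldots,x_k\in\Z^d$ (repetitions allowed),
\[
\prob(x_1,\ldots,x_k\in R)\le
\sum_{\sigma}\Phi\bigl(h(x_{\sigma(1)}),\ldots,h(x_{\sigma(k)})\bigr).
\]
Here $\sigma$ runs over the permutations of $\{1,\ldots,k\}$, and
\[
\Phi(n_1,\ldots,n_k)=\phi(n_1)\,\phi(n_2-n_1)\cdots\phi(n_k-n_{k-1}).
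\]
\end{enumerate}
If $R'$ is an independent copy of $R$, then $\E\,\zeta^{|R\cap R'|}<\infty$ for some $\zeta>1$.
\end{proposition}

\noindent{\bf Remark.}
For the uniform oriented walk in $d\ge4$, this conclusion goes back to Cox and Durrett \cite{CD}, who credit Kesten. For general biased walks, Berger and Peres quote it from Bolthausen and Sznitman \cite[Theorem 2.4]{BS}, and describe the proofs known to them as difficult. Related estimates for ballistic walks have been proved by building a common renewal structure for the two walks; see \cite{Y,IV}. Here the walks are never synchronized: (a) is applied to one of them and (b) to the other. The proposition can be viewed as a version, for paths that backtrack, of the summable predictability criterion of Benjamini, Pemantle and Peres \cite[Lemma 3.1]{BPP}. Its proof is an expansion in the style of Khas'minskii's lemma \cite{Kh}.

\subsection{Structure of the paper}
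Section \ref{sec:lattice} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:inter} that of Proposition \ref{prop:inter}. All the singularity statements come from one test, Lemma \ref{lem:test}. We use neither of the intersection theorems quoted in \cite{BP}. We also do without the ergodic zero-one law proved there, Donsker's theorem and Green function asymptotics.

Besides textbook facts (P\'olya's theorem, the strong law, basic martingale theory, Kolmogorov's zero-one law and Stirling's formula), we need only Hoeffding's inequality \cite{H}: for finitely many independent variables with $|Z_i|\le b_i$, and for $u>0$,
\begin{equation}\label{eq:hoeff}
\prob\Bigl(\Bigl|\sum_i(Z_i-\E Z_i)\Bigr|\ge u\Bigr)
\le2\exp\Bigl(-\frac{u^2}{2\sum_ib_i^2}\Bigr).
\end{equation}
We write $B_L=[-L,L]^d\cap\Z^d$. The letters $c,C$ denote positive constants that may change from line to line.

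\medskip
\noindent{\bf Remark.}
Several ideas are retained from \cite{BP}: scanning cubes to detect simple random walk, looking in a tube around the drift, the harmonic weights in the plane, and the second moment argument. Forms of the last three also appear in the work of Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ}. For Part \ref{item:three}, Berger and Peres quote the paths constructed in \cite{BPP} and by H\"aggstr\"om and Mossel \cite{HM}. We use the multiscale random drift of \cite{HM}, but round its partial sums instead of running a random walk with that drift, so there are no fluctuations to estimate. A lattice path built from dyadic random slopes also appears, for another purpose, in \cite{Ko}. The results of \cite{BP} on other graphs are not treated here.

\section{Detecting and hiding in the lattice}\label{sec:lattice}

\subsection{Simple random walk}
This subsection is devoted to Part \ref{item:srw} of Theorem \ref{thm:main}. We begin with the test, which is valid for any law $\Psi$.

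\begin{lemma}\label{lem:test}
Let $s_n\to\infty$, and let $\FF_n$ be a finite nonempty family of finitely supported functions $w:\Z^d\to[0,\infty)$, each with $\sum_xw(x)^2\le1/s_n$. Suppose that $\log|\FF_n|=o(s_n)$ and
\begin{equation}\label{eq:catch}
\Psi\Bigl(\sum_{x\in[\XX]}w(x)\ge1\text{ for some }w\in\FF_n\Bigr)\longrightarrow1.
\end{equation}
Then $P$ and $Q$ are singular for every $\mu\ne\nu$.
\end{lemma}

\begin{proof}
Choose $f:\Omega\to\R$ with mean $0$ under $\mu$ and mean $1$ under $\nu$. The sum $U_w=\sum_xw(x)f(\omega(x))$ has mean $0$ under $P$ and mean $\sum_{x\in[\XX]}w(x)$ under $Q_\XX$. Let $A_n$ be the event that $U_w\ge1/2$ for some $w\in\FF_n$. By \eqref{eq:hoeff}, we have $P(A_n)\le2|\FF_n|e^{-cs_n}$, while $Q_\XX(A_n)\ge1-2e^{-cs_n}$ for every $\XX$ in the event in \eqref{eq:catch}. Hence $P(A_n)\to0$ and $Q(A_n)\to1$.
\end{proof}

To apply the test, we show that the walk covers all of $B_L$ with probability $e^{-o(L^d)}$. Sharp estimates for related covering events are known (see \cite{AS,CN}), but we can afford to steer the walk by hand.

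\begin{lemma}\label{lem:cover}
Let $d\ge3$ and $L\ge2$, and let $p_L$ be the probability that simple random walk visits every site of $B_L$ before leaving $B_{3L}$. Then
\[
p_L\ge\exp(-CL^{d-1}\log L).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a simple random walk from $0$, stopped at the first time $\tau$ with $\|\gamma_\tau\|_\infty=L$. Optional stopping gives $\E\tau=\E\|\gamma_\tau\|_2^2\ge L^2$. By transience and the strong Markov property, the expected number of visits of $\gamma$ to $x$ is at most $C\,\prob(x\in[\gamma])$. Summing over $x$ yields $\E|[\gamma]|\ge cL^2$. If $z$ is uniform in $B_{2L}$ and independent of $\gamma$, then for every $x\in B_L$ we have $x-[\gamma]\subset B_{2L}$, and so
\[
\prob(x\in z+[\gamma])=\frac{\E|[\gamma]|}{|B_{2L}|}\ge cL^{2-d}.
\]
Take $M=\lceil KL^{d-2}\log L\rceil$ independent copies $(z_i,\gamma^i)$ of $(z,\gamma)$. The paths $z_i+\gamma^i$ fail to cover $B_L$ with probability at most $|B_L|L^{-cK}$, which is at most $1/2$ for a large constant $K$. We may therefore fix deterministic $z_1,\ldots,z_M\in B_{2L}$ for which these paths cover $B_L$ with probability at least $1/2$.

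Fix a shortest lattice path between each ordered pair of sites. Given an outcome of $(\gamma^1,\ldots,\gamma^M)$, use these connectors to join $0$ to $z_1$, and the end of $z_i+\gamma^i$ to $z_{i+1}$ for each $i<M$. This produces one finite path inside $B_{3L}$, and the connectors contribute at most $6dLM$ of its steps. The probability that $\XX$ begins with this path is thus at least $(2d)^{-6dLM}$ times the probability of the outcome. Different outcomes give disjoint events, because $\gamma^1,\gamma^2,\ldots$ can be read off from $\XX$ in turn, using the stopping rule. Summing over the outcomes that cover $B_L$ gives $p_L\ge\frac12(2d)^{-6dLM}$.
\end{proof}

\begin{proof}[Proof of Part \ref{item:srw} of Theorem \ref{thm:main}]
We apply Lemma \ref{lem:test} with $s_L=|B_L|$ and functions of the form $w_y=\one_{y+B_L}/|B_L|$. If $d\le2$, then $[\XX]=\Z^d$ a.s., and $\FF_L=\{w_0\}$ will do.

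If $d\ge3$, split the walk into consecutive trials. A trial that starts at $y$ ends when the walk leaves $y+B_{3L}$, and it succeeds if it covers $y+B_L$. The trials succeed independently, each with probability $p_L$. So with probability at least $1-e^{-L}$, one of the first $J=\lceil L/p_L\rceil$ trials succeeds. All of these start in $B_{4LJ}$, and hence $\FF_L=\{w_y:y\in B_{4LJ}\}$ satisfies \eqref{eq:catch}. By Lemma \ref{lem:cover}, $\log|\FF_L|=O(L^{d-1}\log L)=o(s_L)$.
\end{proof}

\subsection{Biased random walk}
We turn to Part \ref{item:drift}. The first lemma, again valid for any $\Psi$, is the second moment argument of \cite{BP}. We finish it with the tail event argument which that paper uses on trees.

\begin{lemma}\label{lem:second}
Let $\XX,\XX'$ be independent with law $\Psi$, and suppose that $\E\,\zeta^{|[\XX]\cap[\XX']|}<\infty$ for some $\zeta>1$. Then $P$ and $Q$ are indistinguishable for every $\mu$ and every $\nu$ close enough to $\mu$.
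\end{lemma}

\begin{proof}
Let $r=d\nu/d\mu$. Then $\int r\,d\mu=1$, and $\int r^2\,d\mu\le\zeta$ once $\nu$ is close to $\mu$. On the labels in $B_n$, the density of $Q$ with respect to $P$ is
\[
g_n(\omega)=\int\prod_{x\in[\XX]\cap B_n}r(\omega(x))\,d\Psi(\XX).
\]
By Fubini's theorem and the independence of the labels,
\[
\int g_n^2\,dP=\E\Bigl[\Bigl(\int r^2\,d\mu\Bigr)^{|[\XX]\cap[\XX']\cap B_n|}\Bigr]
\le\E\,\zeta^{|[\XX]\cap[\XX']|}.
\]
So the martingale $g_n$ converges $P$-a.s.\ and in $L^2(P)$, and $g=\limsup g_n$ is a density of $Q$ with respect to $P$. Changing one label changes every $g_n$ by a factor of at most $\max r/\min r$, so $\{g>0\}$ is a tail event. Since $\int g\,dP=1$, Kolmogorov's law gives $g>0$ $P$-a.s.
\end{proof}

For the rest of this subsection, $\XX$ is as in Part \ref{item:drift} and $m$ is its mean step. By symmetry we may assume that $h(m)>0$. The walk cannot skip a level, so the times
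\[
T_j=\min\{t\ge0:h(\XX_t)=j\},\qquad j\ge0,
\]
are a.s.\ finite and increasing.

\begin{proof}[Proof of indistinguishability for $d\ge4$]
By Lemma \ref{lem:second}, it is enough to check the hypotheses of Proposition \ref{prop:inter} for $R=[\XX]$ and
\[
W_j=\{\XX_t:T_j\le t<T_{j+1}\}.
\]

(a) By the strong Markov property the sets $W_j-\XX_{T_j}$ are i.i.d., and hence so are the $N_j$. Moreover $|W_0|\le T_1$, and \eqref{eq:hoeff} gives
\[
\prob(T_1>t)\le\prob(h(\XX_t)\le0)\le2e^{-ct}.
\]

(b) Let $(Y_t)_{t\ge0}$ be the walk run in continuous time, with jumps at rate one. The coordinates of $Y_t$ are independent. Each is a difference of two independent Poisson variables, one of which has mean at least $ct$. By Stirling's formula, each coordinate therefore has all its atoms bounded by $C(1+t)^{-1/2}$. A visit to a site has mean duration one, so
\begin{align*}
\prob(x\in R)&\le\int_0^\infty\prob(Y_t=x)\,dt\le\phi(h(x)),\\
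\text{where}\quad
\phi(n)&=C\int_0^\infty\frac{\prob(h(Y_t)=n)}{(1+t)^{(d-1)/2}}\,dt.
\end{align*}
Since $d\ge4$, the sum $\sum_n\phi(n)=C\int_0^\infty(1+t)^{-(d-1)/2}\,dt$ is finite.

Now put $x_0=0$. By the strong Markov property, the probability that the hitting times of $x_1,\ldots,x_k$ are finite and nondecreasing is at most
\[
\prod_{i=1}^k\prob(x_i-x_{i-1}\in R)\le\Phi\bigl(h(x_1),\ldots,h(x_k)\bigr).
\]
Summing over the possible orders gives (b).
\end{proof}

In low dimensions we use the following case of Lemma \ref{lem:test}. Its hypothesis is modeled on the recurrence criterion of Nash-Williams \cite{NW}.

\begin{corollary}\label{cor:cuts}
Let $\Psi$ be any law on paths, and let $\Pi_k\subset\Z^d$ be disjoint, finite and nonempty, with $\sum_k1/|\Pi_k|=\infty$. If a.s.\ the path meets all but finitely many of the $\Pi_k$, then $P$ and $Q$ are singular for every $\mu\ne\nu$.
\end{corollary}

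\begin{proof}
Given $n$, choose $n'$ so that $s_n=\sum_{k=n}^{n'}1/|\Pi_k|\ge n$. Let $\FF_n$ consist of the single function
\[
w=\frac1{s_n}\sum_{k=n}^{n'}\frac{\one_{\Pi_k}}{|\Pi_k|}.
\]
Then $\sum_xw(x)^2=1/s_n$. If the path meets $\Pi_k$ for every $k\ge n$, then $\sum_{x\in[\XX]}w(x)\ge1$, so \eqref{eq:catch} holds.
\end{proof}

\begin{proof}[Proof of singularity for $d\le3$]
Let $v=m/h(m)$. The walk $Z_t=\XX_t-h(\XX_t)v$ has bounded i.i.d.\ steps of mean zero. By \eqref{eq:hoeff} and Borel--Cantelli, a.s.\ $\|Z_t\|_\infty\le C\sqrt{t\log t}$ for all large $t$. By the strong law, $T_k/k\to1/h(m)$ a.s. Hence there is a deterministic $K\ge1$ such that a.s., for all large $k$, the point $\XX_{T_k}$ lies in
\[
\Pi_k=\bigl\{x\in\Z^d:h(x)=k,\ \|x-kv\|_\infty\le K\sqrt{k\log k}\bigr\}.
\]
Since $d-1\le2$, we have $1\le|\Pi_k|\le Ck\log k$ for $k\ge2$, and Corollary \ref{cor:cuts} applies.
\end{proof}

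\subsection{General paths}
It remains to treat Parts \ref{item:three} and \ref{item:two}.

\begin{proof}[Proof of Part \ref{item:three} of Theorem \ref{thm:main}]
We construct a random path in $\Z^3$ that satisfies the hypothesis of Lemma \ref{lem:second}. The same path then serves in $\Z^d$ for every $d\ge3$.

Let $\eta_{\ell,i}$, for $\ell,i\ge0$, be independent and uniform in $[0,1]^2$. For integers $t,j\ge0$, put
\[
V_t=\frac14\sum_{\ell\ge0}\Bigl(\frac34\Bigr)^{\ell}\eta_{\ell,\lfloor t/2^\ell\rfloor},
\qquad S_j=\sum_{t=0}^{j-1}V_t,
\]
and, taking integer parts coordinatewise,
\[
y_j=(j,\lfloor S_j\rfloor)\in\Z^3,\qquad
W_j=y_j+\bigl(\{0\}\times\{0,1\}^2\bigr).
\]
Since $V_j\in[0,1]^2$, the point $y_{j+1}-e_1$ lies in $W_j$. So we can go from $y_j$ to $y_{j+1}$ by at most one step $e_2$, then at most one step $e_3$, and then the step $e_1$. This defines a path from $y_0=0$ whose range lies in $R=\bigcup_jW_j$. We apply Proposition \ref{prop:inter} to $R$. Hypothesis (a) holds because $W_j$ consists of four points at level $j$.

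For (b), let $j\ge0$ and $n\ge1$, and define $\ell=\ell(n)\ge0$ by $2^{\ell+1}\le n+1<2^{\ell+2}$. The integers $j,\ldots,j+n-1$ include a whole block $\{t:\lfloor t/2^\ell\rfloor=i\}$. The corresponding variable $\eta_{\ell,i}$ does not affect $W_0,\ldots,W_j$, and it enters $S_{j+n}$ with coefficient $\frac14(3/2)^\ell$. For any $x$, the event $x\in W_{j+n}$ confines $S_{j+n}$ to a square of side $2$. Given all the other $\eta$'s, it therefore confines $\eta_{\ell,i}$ to a square of side $8(2/3)^\ell$. Thus
\begin{equation}\label{eq:predict}
\prob(x\in W_{j+n}\mid W_0,\ldots,W_j)\le\phi(n):=64\,(4/9)^{\ell(n)}.
\end{equation}
Set $\phi(0)=1$, and $\phi(n)=0$ for $n<0$. Each $\ell$ arises from $2^{\ell+1}$ values of $n$, so $\phi$ is summable. Sorting $x_1,\ldots,x_k$ by level and applying \eqref{eq:predict} successively gives (b).
\end{proof}

\begin{proof}[Proof of Part \ref{item:two} of Theorem \ref{thm:main}]
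For $k\ge1$, the set $\Pi_k=\{x\in\Z^2:\|x\|_1=k\}$ has $4k$ points, and every path meets it. Apply Corollary \ref{cor:cuts}.
\end{proof}

\section{Bounding the intersection}\label{sec:inter}

We now supply the one remaining ingredient. The point is to expand over the pieces $W_j$ and not over sites. Each piece then occurs at most once in each term, and so the expectations factor.

\begin{proof}[Proof of Proposition \ref{prop:inter}]
Take $R'$ independent of the whole sequence $(W_j)$. Let $\zeta>1$, and put $\xi_j=\zeta^{|W_j|}-1$, which is a function of $N_j$. Whether or not $R'$ meets $W_j$, we have $\zeta^{|W_j\cap R'|}\le1+\xi_j|W_j\cap R'|$. Multiplying over $j$ and expanding,
\[
\zeta^{|R\cap R'|}\le
1+\sum_{k\ge1}\ \sum_{j_1<\cdots<j_k}\xi_{j_1}\cdots\xi_{j_k}
\sum_{x_1\in W_{j_1},\ldots,\,x_k\in W_{j_k}}\one\{x_1,\ldots,x_k\in R'\}.
\]
Average over $R'$ using (b). The sum over permutations turns the increasing $k$-tuples of indices into all $k$-tuples of distinct indices. Grouping the points $x_i$ by their levels $n_i$, we obtain
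\[
\E\bigl[\zeta^{|R\cap R'|}\bigm|(W_j)\bigr]\le
1+\sum_{k\ge1}\ \sum_{n_1,\ldots,n_k}\Phi(n_1,\ldots,n_k)
\sum_{\substack{j_1,\ldots,j_k\\ \text{distinct}}}\ \prod_{i=1}^k\xi_{j_i}N_{j_i}(n_i-j_i).
\]
By (a), the $k$ factors in the last product are independent. Also by (a), for every $n\in\Z$,
\[
\sum_{j\ge0}\E\bigl[\xi_jN_j(n-j)\bigr]\le
\sum_{a\in\Z}\E\bigl[\xi_0N_0(a)\bigr]
=\E\bigl[(\zeta^{|W_0|}-1)\,|W_0|\bigr]=:\varepsilon.
\]
Hence the sum over distinct indices has expectation at most $\varepsilon^k$. The sum of $\Phi$ over $\Z^k$ equals $\|\phi\|_1^k$, and therefore
\[
\E\,\zeta^{|R\cap R'|}\le\sum_{k\ge0}\bigl(\varepsilon\|\phi\|_1\bigr)^k.
\]
Since $|W_0|$ has an exponential moment, dominated convergence gives $\varepsilon\to0$ as $\zeta\downarrow1$. So the series converges for $\zeta$ close to $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHZ}
E.~Arias-Castro, E.~J. Cand\`es, H.~Helgason and O.~Zeitouni.
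Searching for a trail of evidence in a maze.
{\em Ann. Statist.} 36 (2008), 1726--1757.

\bibitem{AS}
A.~Asselah and B.~Schapira.
Moderate deviations for the range of a transient random walk: path concentration.
arXiv:1601.03957.

\bibitem{BPP}
I.~Benjamini, R.~Pemantle and Y.~Peres.
Unpredictable paths and percolation.
{\em Ann. Probab.} 26 (1998), 1198--1211.

\bibitem{BP}
N.~Berger and Y.~Peres.
Detecting the trail of a random walker in a random scenery.
{\em Electron. J. Probab.} 18 (2013), no.~87, 1--18. arXiv:1210.0314.

\bibitem{BS}
E.~Bolthausen and A.-S. Sznitman.
On the static and dynamic points of view for certain random walks in random environment.
{\em Methods Appl. Anal.} 9 (2002), 345--376.

\bibitem{CN}
A.~Chiarini and M.~Nitzschner.
Lower bounds for bulk deviations for the simple random walk on $\Z^d$, $d\ge3$.
arXiv:2312.17074.

\bibitem{CD}
J.~T. Cox and R.~Durrett.
Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas.
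{\em Math. Proc. Cambridge Philos. Soc.} 93 (1983), 151--162.

\bibitem{HM}
O.~H\"aggstr\"om and E.~Mossel.
Nearest-neighbor walks with low predictability profile and percolation in $2+\epsilon$ dimensions.
{\em Ann. Probab.} 26 (1998), 1212--1231.

\bibitem{H}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{IV}
D.~Ioffe and Y.~Velenik.
Crossing random walks and stretched polymers at weak disorder.
arXiv:1002.4289.

\bibitem{Kh}
R.~Z. Khas'minskii.
On positive solutions of the equation $\mathfrak{A}u+Vu=0$.
{\em Theory Probab. Appl.} 4 (1959), 309--318.

\bibitem{Ko}
S.~Korsky.
North-east lattice paths with few collinear vertices.
arXiv:2607.02832.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams.
Random walk and electric currents in networks.
{\em Proc. Cambridge Philos. Soc.} 55 (1959), 181--194.

\bibitem{Y}
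A.~Yilmaz.
Equality of averaged and quenched large deviations for random walks in random environments in dimensions four and higher.
arXiv:0903.0410.

\end{thebibliography}

\end{document}
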